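\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{scp}[thm]{Scattering problem}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Blow-up and global existence for the explosive\\ three-wave interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which initial data blow up in the explosive three-wave resonant interaction. On the line, a bounded datum has a global solution if and only if its Weyl function continues analytically to a map from the right half-plane into the closed unit ball of $\C^2$. In the plane, we attach a Hilbert--Schmidt operator to every datum in the critical space $L^2$. The solution scatters if and only if this operator has norm less than one, and it blows up in finite time if the norm exceeds one. In both cases the lifespan is given by a linear problem. We deduce the optimal thresholds for global existence in terms of the areas and the masses of the waves, and we show that generic periodic data blow up in every dimension.
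\end{abstract}

\section{Introduction}\label{s intro}
This paper concerns the Cauchy problem for the explosive three-wave system
\begin{equation}\label{e 3w}
  (\partial_t+c_j\cdot\nabla)u_j=\overline{u_ku_l},\qquad u_j(0,x)=u_j^0(x),\qquad x\in\R^n,\quad t\geq0 .
\end{equation}
The amplitudes $u_1,u_2,u_3$ are complex, the group velocities $c_j\in\R^n$ are pairwise distinct, and $(j,k,l)$ always denotes a cyclic permutation of $(1,2,3)$. The system describes a resonant triad of waves whose energies have different signs. It was found in plasma physics \cite{CRS} and later in stratified shear flow \cite{CraikAdam}. The Manley--Rowe relations conserve only the differences $\|u_j\|_{L^2}^2-\|u_k\|_{L^2}^2$, so the three waves can grow together and become infinite in finite time. The problem is to decide from $u^0$ whether this happens.

System (\ref{e 3w}) is integrable. On the line it was treated by Zakharov and Manakov \cite{ZM}, who found exploding solitons, and by Kaup \cite{Kaup76}. The work closest to ours is that of Kaup, Reiman and Bers \cite{KRB}. They derived explosion thresholds for initially separated packets from the Zakharov--Shabat data of each packet. Their method compares the states before and after a collision, under the hypothesis that the packets separate again (see the discussion in \cite{BJM}). In several dimensions, inverse scattering and exact solutions were developed in \cite{Craik,Cornille,Kaup80,Kaup81,KaupLump,FokasSung}. Rauch \cite[Theorem 9.2.3]{Rauch} proved that some smooth compactly supported data blow up, and Martin and Segur \cite{MartinSegur} constructed singular solutions by convergent Laurent series. Cheng and Segur \cite{ChengSegur} took up the problem for arbitrary periodic data. They solved it for spatially constant data and for nowhere vanishing data with constant aligned phases. To our knowledge, no necessary and sufficient condition for general data has been proved in any dimension.

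We begin with $n=1$. Let $c_1<c_2<c_3$ and put $d_j=|c_k-c_l|$ and $p_j=u_j^0/\sqrt{d_kd_l}$. The spectral problem associated with (\ref{e 3w}) is
\begin{equation}\label{e spectral}
  \Phi'=(z\Lambda+Q)\Phi,\qquad \Lambda=\diag\Big(-\frac1{d_1},0,\frac1{d_3}\Big),\qquad
  Q=\begin{pmatrix}0&-p_3&\overline{p}_2\\-\overline{p}_3&0&p_1\\-p_2&\overline{p}_1&0\end{pmatrix}.
\end{equation}
If $u^0$ is bounded and $\Real z$ is large, exactly one solution satisfies $\Phi=\mathcal{O}(e^{|x|})$ and $\Phi_2(0,z)=1$, see Lemma \ref{l weyl}. We call $m(z)=(\Phi_1(0,z),\Phi_3(0,z))\in\C^2$ the \emph{Weyl function}. A solution on the line is called \emph{global} if it is defined and locally bounded on $[0,\infty)\times\R$.

\begin{thm}\label{t line}
Let $n=1$ and $u^0\in L^\infty(\R;\C^3)$. The solution of (\ref{e 3w}) is global if and only if $m$ has an analytic continuation to $\Real z>0$ that satisfies
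\[
  |m(z)|\leq1\qquad\text{for all }\Real z>0 .
\]
\end{thm}

Proposition \ref{p section} below also determines, in terms of $m$, how far a non-global solution exists. Periodic data are included, and for them $\Phi(0,z)$ is an eigenvector of the monodromy matrix. As an example, let $(c_1,c_2,c_3)=(-1,0,1)$ and $u_j^0\equiv a\in\R$. Then $m(z)=\frac{a}{\sqrt2(a-z)}(1,1)$ and the criterion reads $a\leq0$, in agreement with $u_j=a/(1-at)$.

Next let $n=2$, with velocities that are not collinear. The space $L^2(\R^2)$ is invariant under the scaling of (\ref{e 3w}). We define the \emph{masses}
\[
  N_j(t)=\frac{\|u_j(t)\|_{L^2(\R^2)}^2}{|\det(c_2-c_1,c_3-c_1)|}.
\]
Every $u^0\in L^2$ has a unique maximal solution $u\in C([0,T^*);L^2)$ in the class of Definition \ref{d solution}. The role of $m$ is now played by the \emph{reflection operator} $B=B(u^0)$ of Definition \ref{d B}. This is a Hilbert--Schmidt operator on $L^2(\R)$, obtained by solving a linear first order system with coefficients $u^0$. We write $B_{t,x}$ for the reflection operator of the data cut off to the triangle with vertices $x-tc_1$, $x-tc_2$, $x-tc_3$.

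\begin{thm}\label{t plane}
Let $n=2$, let $c_1,c_2,c_3$ be non-collinear and let $u^0\in L^2(\R^2;\C^3)$. Then
\begin{equation}\label{e lifespan}
  T^*=\inf\{t>0:\ \|B_{t,x}\|\geq1\text{ for some }x\in\R^2\}.
\end{equation}
\begin{itemize}
\item[(i)] If $\|B\|<1$, then $T^*=\infty$, each $u_j(t,\cdot+tc_j)$ converges in $L^2$ as $t\to\infty$, and $N_3(t)\to-\log\det(1-B^*B)$.
\item[(ii)] If $\|B\|\geq1$, then all three masses tend to infinity as $t\to T^*$.
\item[(iii)] If $\|B\|>1$, then $T^*<\infty$.
\end{itemize}
\end{thm}

For $\|B\|=1$ both $T^*<\infty$ and $T^*=\infty$ occur, see Remark \ref{r border}. In the remaining cases ($n\geq3$, or collinear velocities) the additional space variables are parameters, and one of the two theorems applies to each slice. The theorems go beyond the earlier work in three respects.
\begin{itemize}
\item[(i)] The waves may overlap and have arbitrary phases. On the line they need not decay.
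\item[(ii)] Nothing is assumed about eigenvalues, spectral singularities or the behavior at large times.
\item[(iii)] The criteria are sufficient as well as necessary. They give global existence for large data, although the conserved quadratic quantities are indefinite.
\end{itemize}

We give two applications. The first finds the best conditions for global existence that involve only the size of the waves.

\begin{thm}\label{t threshold}
\begin{itemize}
\item[(i)] In the setting of Theorem \ref{t plane} put $\alpha_j=\arccos e^{-N_j(0)/2}$. If
\begin{equation}\label{e mass}
  \alpha_1+\alpha_2+\alpha_3<\frac\pi2,
\end{equation}
then $\|B\|<1$. Every triple of masses that violates (\ref{e mass}) belongs to some datum in $C_c^\infty$ with $T^*<\infty$.
\item[(ii)] In the setting of Theorem \ref{t line} let $u^0\in L^1\cap L^\infty$ and $A_j=\|p_j\|_{L^1}$. If
\begin{equation}\label{e area}
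  \arctan(\sinh A_1)+A_2+\arctan(\sinh A_3)\leq\frac\pi2,
\end{equation}
then the solution is global. Every triple of areas with $A_1+A_3>0$ that violates (\ref{e area}) belongs to some datum in $C_c^\infty$ whose solution is not global.
\end{itemize}
\end{thm}

The exploding examples are of a known type. They are the lumps of \cite{Craik,Cornille,KaupLump} in (i), and separated real packets, whose areas were studied in \cite{Kaup76,KRB}, in (ii). What is new is that no other shape, position or phase leads to explosion at a smaller size. For periodic data there is no threshold at all.

\begin{thm}\label{t periodic}
Let $n\geq1$ and let $\Gamma\subset\R^n$ be a lattice. There is an open dense set of data in $C(\R^n/\Gamma;\C^3)$ whose solutions become unbounded in finite time.
\end{thm}

Section \ref{s scattering} sets up the direct scattering transform. In Section \ref{s strategy} we state a local criterion on which all four theorems rest, and Sections \ref{s single} and \ref{s continuation} prove it. Theorems \ref{t line}--\ref{t periodic} are then derived, in this order, in Sections \ref{s line}--\ref{s periodic}. The local existence theory is in the appendix.

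\section{Direct scattering}\label{s scattering}
\subsection{Characteristic coordinates}
As in \cite{Cornille,Kaup80}, we put
\begin{equation}\label{e coordinates}
  t(s)=s_1+s_2+s_3,\qquad x(s)=s_1c_1+s_2c_2+s_3c_3,\qquad s\in\R^3 .
\end{equation}
The pull-back of a solution of (\ref{e 3w}) satisfies
\begin{equation}\label{e char}
  \partial_ju_j=\overline{u_ku_l},\qquad \partial_j=\partial/\partial s_j,
\end{equation}
with data on the plane $\Pi=\{t(s)=0\}$. Any two of the $s_j$ are coordinates on $\Pi$, and we use the measure $ds_1ds_2=ds_2ds_3=ds_3ds_1$. Unmarked norms of functions are $L^2$ norms. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Constants $C(\cdot)$ are nondecreasing in their arguments.

For $\sigma\in\R^3$ with $t(\sigma)>0$, the domain of dependence of $\sigma$ and its base are
\[
  D(\sigma)=\{s:\ t(s)\geq0,\ s_j\leq\sigma_j\text{ for all }j\},\qquad \Delta(\sigma)=D(\sigma)\cap\Pi .
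\]
A \emph{region} is a slab $\{0\leq t\leq T\}$, a simplex $D(\sigma)$, or an intersection of the two. For $u=(u_1,u_2,u_3)$ on a region $\Omega$ we set
\[
  u_j^*(s_k,s_l)=\sup_{s_j:\,s\in\Omega}|u_j(s)|,\qquad \|u\|_\Omega=\sum_j\|u_j^*\| .
\]
We will often use the inequality
\begin{equation}\label{e CS}
  \int|u_ku_l|\,ds_j\leq\Big(\int(u_k^*)^2ds_j\Big)^{1/2}\Big(\int(u_l^*)^2ds_j\Big)^{1/2}.
\end{equation}
Its right side is a function of $s_l$ times a function of $s_k$, and has $L^2$ norm $\|u_k^*\|\|u_l^*\|$.

\begin{mydef}\label{d solution}
A \emph{solution on $\Omega$} with data $u^0\in L^2(\Omega\cap\Pi)$ is a measurable $u$ with $\|u\|_\Omega<\infty$ and the following property. On almost every line parallel to the basis vector $e_j$, the function $u_j$ is absolutely continuous, satisfies (\ref{e char}), and equals $u_j^0$ at $t=0$. Its value at the upper end of the line is denoted by $u_j^+(s_k,s_l)$.
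\end{mydef}

Uniqueness, stability, continuation and comparison are proved in Proposition \ref{p local}.

\subsection{The reflection operator}
Let $u\in L^2(\Pi;\C^3)$. The line $\ell_j(y)=\{s\in\Pi:s_j=y\}$ has direction $e_k-e_l$. Let $E$ be the Banach space of measurable $\psi:\Pi\to\C^3$ such that $\psi_j$ is continuous on almost every $\ell_j(y)$, with limits at both ends, and
\[
  \|\psi\|_E=\sum_j\Big\|\sup_{\ell_j(y)}|\psi_j|\Big\|_{L^2(dy)}<\infty .
\]
For $a\neq j$ we write $\psi_j^{(a)}\in L^2(\R)$ for the limit of $\psi_j$ at the end where $s_a\to+\infty$.

\begin{framed}
\begin{scp}\label{scp}
Find $\psi\in E$, with $\psi_j$ absolutely continuous on almost every $\ell_j(y)$, such that
\begin{equation}\label{e linear}
  (\partial_k-\partial_l)\psi_j=u_l\psi_k-\overline{u}_k\psi_l\qquad(j=1,2,3)
\end{equation}
and $\psi_1^{(2)}=\psi_3^{(2)}=0$. The space of all such $\psi$ is denoted by $\mathcal S(u)$.
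\end{scp}
\end{framed}

System (\ref{e linear}) is the usual linear problem for (\ref{e char}) \cite{Kaup80,Kaup81}. Scattering for hyperbolic systems with $L^2$ potentials is due to Nizhnik \cite{Nizhnik}. We prove the facts that we need.

\begin{lem}\label{l volterra}
Let $\gamma(y)$ be a measurable choice of a point or an end of $\ell_2(y)$. Then $\psi\mapsto\psi_2\circ\gamma$ is an isomorphism of $\mathcal S(u)$ onto $L^2(\R)$. Its inverse has norm at most $C(\|u\|)$ and is Lipschitz in $u$ on bounded sets. If $\psi_2\circ\gamma$ vanishes on $(y,\infty)$, then $\psi$ vanishes on $\{s_2>y\}$.
\end{lem}
\begin{proof}
Let $K_u\psi$ be the integral of the right side of (\ref{e linear}) along the lines $\ell_j$, starting from $s_2=+\infty$ for $j=1,3$ and from $\gamma$ for $j=2$. The conditions $\psi\in\mathcal S(u)$ and $\psi_2\circ\gamma=f$ mean that $(1-K_u)\psi=(0,f(s_2),0)$. By Cauchy--Schwarz,
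\begin{equation}\label{e K}
  \sup_{\ell_j(y)}|(K_u\psi)_j|\leq\|u\|_{L^2(\ell_j(y))}\|\psi\|_E ,
\end{equation}
so $\|K_u\|\leq3\|u\|$. Cut $\Pi$ along lines $\ell_2$ into $N\leq1+36\|u\|^2$ strips on which $u$ has norm at most $1/6$, and number them by decreasing $s_2$. This splits $K_u$ into $K_1+\dots+K_N$ with $\|K_a\|\leq1/2$. The function $K_b\psi$ depends only on the values of $\psi$ in the $b$-th strip and vanishes in the earlier strips. Hence $K_aK_b=0$ for $a<b$, and
\begin{equation}\label{e resolvent}
  1-K_u=(1-K_1)\cdots(1-K_N),\qquad \|(1-K_u)^{-1}\|\leq2^N .
\end{equation}
The resolvent identity gives the Lipschitz bound. Finally, each $K_a$ preserves the subspace of functions that vanish on $\{s_2>y\}$.
\end{proof}

\begin{mydef}\label{d B}
The \emph{reflection operator} is $B(u)f=\psi_1^{(3)}$, where $\psi\in\mathcal S(u)$ is determined by $\psi_2^{(3)}=f$. For data $u^0\in L^2_{\rm loc}(\Pi)$ we put $B_\sigma=B(\one_{\Delta(\sigma)}u^0)$.
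\end{mydef}

Thus $B_\sigma$ is computed from solutions of (\ref{e linear}) in the triangle $\Delta(\sigma)$ with $\psi_1=\psi_3=0$ on the side $s_2=\sigma_2$. It maps the trace of $\psi_2$ on the side $s_3=\sigma_3$ to the trace of $\psi_1$ on that side. Let $P_y$ denote multiplication by $\one_{(-\infty,y)}$.

\begin{lem}\label{l B}
We have $\|B(u)\|_2\leq C(\|u\|)$, and $u\mapsto B(u)$ is Lipschitz on bounded sets for the Hilbert--Schmidt norm. Moreover
\begin{equation}\label{e compression}
  B(\one_{\{s_2<y\}}u)=B(u)P_y .
\end{equation}
\end{lem}
\begin{proof}
If an operator $B$ satisfies $|Bf(y)|\leq g(y)\|f\|$ almost everywhere for each $f$, then $\|B\|_2\leq\|g\|$. Indeed, testing on rational combinations of an orthonormal basis $(f_a)$ gives $\sum_a|Bf_a|^2\leq g^2$ almost everywhere. By (\ref{e K}) and Lemma \ref{l volterra}, this applies to $B(u)$ and to $B(u)-B(\tilde u)$, and gives the first two claims.

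If $f=P_yf$, then $\psi$ vanishes wherever the two potentials in (\ref{e compression}) differ. If $P_yf=0$, then $(0,f(s_2),0)$ is the solution for the truncated potential. This proves (\ref{e compression}).
\end{proof}

Solutions of (\ref{e linear}) satisfy $\sum_j(\partial_k-\partial_l)|\psi_j|^2=0$, and each term is integrable by the estimate (\ref{e K}). For a triangle or half-plane $P\subset\Pi$, Fubini's theorem therefore gives
\begin{equation}\label{e green}
  \sum_j\int\big[|\psi_j|^2\big]_{\ell_j(y)\cap P}\,dy=0 .
\end{equation}
Here the bracket is the increment along the indicated interval in the direction $e_k-e_l$.

\section{Strategy of the proof}\label{s strategy}
The following statement involves neither the dimension nor the velocities.

\begin{thm}\label{t local}
Let $u^0\in L^2(\Delta(\sigma);\C^3)$. A solution of (\ref{e char}) on $D(\sigma)$ exists if and only if $\|B_\sigma\|<1$. In that case
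\begin{equation}\label{e flux}
  \|u_3^+\|^2=-\log\det(1-B_\sigma^*B_\sigma),\qquad \|B_\sigma\|^2\leq1-e^{-\|u_3^+\|^2}.
\end{equation}
If $\|B_\sigma\|\leq\beta<1$, then $\|u\|_{D(\sigma)}\leq C(\|u^0\|,\beta)$, with a constant independent of $\sigma$.
\end{thm}

The proof has four steps.
\begin{description}
\item[Step 1:] If only the third wave is present, the reflection operator is a strict contraction and determines the mass of that wave (Lemma \ref{l single}).
\item[Step 2:] If the solution exists on $D(\sigma)$, then $B_\sigma$ equals the reflection operator of the single wave $u_3^+$ that leaves through the face $s_3=\sigma_3$ (Lemma \ref{l conservation}). This proves necessity and (\ref{e flux}).
\item[Step 3:] The whole solution is controlled by its data and by $\|u_3^+\|$ (Lemma \ref{l apriori}).
\item[Step 4:] We enlarge the simplex by moving the face $s_2=\mathrm{const}$. By (\ref{e compression}), all operators met on the way are restrictions of $B_\sigma$. Steps 1--3 then give a uniform bound, and the solution continues.
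\end{description}

\section{Analysis of a single wave}\label{s single}
Let $u=(0,0,w)$. In the coordinates $(s_1,s_2)$ on $\Pi$, the nontrivial part of (\ref{e linear}) is
\begin{equation}\label{e dirac}
  \frac{\partial\psi_1}{\partial s_2}=w\psi_2,\qquad \frac{\partial\psi_2}{\partial s_1}=\overline w\psi_1 .
\end{equation}
This is the hyperbolic Dirac system of \cite{Nizhnik}. The next lemma is its Plancherel identity.

\begin{lem}\label{l single}
The operator $B=B(0,0,w)$ satisfies $\det(1-B^*B)=e^{-\|w\|^2}$ and $\|B\|^2\leq1-e^{-\|w\|^2}$.
\end{lem}
\begin{proof}
Here $\psi_1=0$ at $s_2=+\infty$, $\psi_2=f$ at $s_1=-\infty$, and $Bf$ is the value of $\psi_1$ at $s_2=-\infty$. For $y\in(-\infty,\infty]$ let $V_yf$ be the restriction of $\psi_2$ to $s_1=y$. By Lemma \ref{l volterra}, $V_y$ and $V_y^{-1}$ are bounded uniformly in $y$. Identity (\ref{e green}) for $P=\{s_1<y\}$ gives
\begin{equation}\label{e G}
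  G_y:=V_y^*V_y=1-B^*P_yB .
\end{equation}
The first equation of (\ref{e dirac}) gives $(Bf)(y)=\langle f,b_y\rangle$ with $b_y=-V_y^*\overline{w(y,\cdot)}$. Hence $G_y$ is absolutely continuous in trace norm, $G_y'=-\langle\cdot,b_y\rangle b_y$, and
\[
  \frac{d}{dy}\log\det G_y=-\langle G_y^{-1}b_y,b_y\rangle=-\|w(y,\cdot)\|^2 .
\]
Integration proves the identity. The eigenvalues of $G_\infty$ lie in $(0,1]$, so each of them is at least $\det G_\infty$.
\end{proof}

\begin{remark}\label{r angles}
Put $\cos\alpha=e^{-\|w\|^2/2}$, so that $\|B\|\leq\sin\alpha$. By (\ref{e G}) we have $\|f\|\cos\alpha\leq\|V_\infty f\|\leq\|f\|$. System (\ref{e dirac}) keeps its form under the exchange of the indices $1$ and $2$, with $w\to\overline w$, and under $(s_1,s_2,w)\to(-s_1,-s_2,-w)$. We may therefore prescribe the value zero for either component at either of its ends, and a value $g$ for the other component at either of its ends. At the two remaining ends, the first component has norm at most $\|g\|\tan\alpha$ and the second has norm at most $\|g\|\sec\alpha$. By cyclic symmetry the same holds for the potentials $(w,0,0)$ and $(0,w,0)$.
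\end{remark}

\section{Conservation and continuation}\label{s continuation}
\subsection{Conservation of the reflection operator}
\begin{lem}\label{l conservation}
If $u$ is a solution on $D(\sigma)$, then $B_\sigma=B(0,0,u_3^+)$, where $u_3^+(s_1,s_2)$ is extended by zero.
\end{lem}
\begin{proof}
By Proposition \ref{p local}(ii) and Lemma \ref{l B}, both sides are defined and continuous on an open set of data in $L^2$. By Proposition \ref{p local}(iv) we may thus assume that $u\in C^1(D(\sigma))$. Put $q_{jk}=u_l$ and $q_{kj}=\overline u_l$. Then (\ref{e char}) says that $\partial_cq_{ab}=q_{ac}q_{cb}$ for distinct $a,b,c$. We construct solutions of the Darboux system
\begin{equation}\label{e darboux}
  \partial_b\psi_a=q_{ab}\psi_b\qquad(a\neq b)
\end{equation}
on $D(\sigma)$.

Let $Ih=-\int_{s_2}^{\sigma_2}h\,ds_2$, and let $L_a$ be the operator $q_{2a}Iq_{a2}$ for $a=1,3$. If $\{a,b\}=\{1,3\}$, then $q_{a2}q_{2b}=\partial_2q_{ab}$. Integration by parts and direct differentiation give, respectively,
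\begin{align*}
  L_aL_b&=q_{2a}q_{ab}Iq_{b2}-q_{2a}Iq_{ab}q_{b2},\\
  \partial_bL_a&=q_{2b}q_{ba}Iq_{a2}+q_{2a}Iq_{ab}q_{b2}.
\end{align*}
Consequently $\partial_3L_1+L_1L_3=\partial_1L_3+L_3L_1$.

Take a continuous function $g(s_2)$ on the edge $\{s_1=\sigma_1,\ s_3=\sigma_3\}$. Starting from $g$, solve $\partial_1\psi_2=L_1\psi_2$ on the face $s_3=\sigma_3$. Starting from that face, solve $\partial_3\psi_2=L_3\psi_2$ on $D(\sigma)$. Picard iteration gives a continuous $\psi_2$ with continuous derivatives in $s_1$ and $s_3$. By the last identity, $R=\partial_1\psi_2-L_1\psi_2$ satisfies $\partial_3R=L_3R$. It vanishes on the face, hence everywhere. Now put $\psi_a=I(q_{a2}\psi_2)$ for $a=1,3$. The equations (\ref{e darboux}) that involve the index $2$ hold by construction. For $\{a,b\}=\{1,3\}$ we find
\[
  \partial_b\psi_a=I(q_{ab}q_{b2}\psi_2+q_{a2}q_{2b}\psi_b)=I\partial_2(q_{ab}\psi_b)=q_{ab}\psi_b .
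\]

The restriction of $\psi$ to $\Delta(\sigma)$ solves (\ref{e linear}) with potential $u^0$. Its restriction to the face $s_3=\sigma_3$ solves (\ref{e dirac}) with $w=u_3^+$. Also $\psi_1=\psi_3=0$ where $s_2=\sigma_2$. These two triangles share the edge $\{t=0,\ s_3=\sigma_3\}$. If $f$ is the trace of $\psi_2$ on this edge, then both $B_\sigma f$ and $B(0,0,u_3^+)f$ equal the trace of $\psi_1$ on it.

In the notation of Lemma \ref{l single} we have $g=V_\infty f$. So the functions $f$ obtained in this way are dense in $L^2(\sigma_2-t(\sigma),\sigma_2)$. Both operators vanish on the orthogonal complement of that space.
\end{proof}

\subsection{An a priori estimate}
\begin{lem}\label{l apriori}
For a solution on a region $\Omega$, the number $\|u_j^+\|^2-\|u_j^0\|^2$ does not depend on $j$. Moreover $\|u\|_\Omega\leq C(\|u^0\|,\|u_3^+\|)$, with a constant independent of $\Omega$.
\end{lem}
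\begin{proof}
We have $\partial_j|u_j|^2=2\Real(u_1u_2u_3)$ for each $j$, and the right side is integrable by (\ref{e CS}). Integration over $\Omega$ gives the first claim.

Fix $s_l$ and $y$, and integrate $\partial_k|u_k|^2=\partial_j|u_j|^2$ over the part $s_k\geq y$ of the corresponding section of $\Omega$. After dropping boundary terms of favorable sign we obtain
\[
  \int_{s_k=y}|u_k|^2ds_j\leq\int|u_k^+|^2ds_j+\int|u_j^0|^2ds_k=:h_k(s_l)^2 .
\]
This bound is independent of $y$, and $\|h_k\|^2=\|u_k^+\|^2+\|u_j^0\|^2$. The same holds with $k$ and $l$ exchanged. By (\ref{e char}) and Cauchy--Schwarz,
\[
  u_j^*\leq|u_j^0|+h_k(s_l)h_l(s_k).
\]
The first claim bounds $\|h_k\|$ and $\|h_l\|$ in terms of $\|u^0\|$ and $\|u_3^+\|$.
\end{proof}

\subsection{Proof of Theorem \ref{t local}}
Necessity and (\ref{e flux}) follow from Lemmas \ref{l single} and \ref{l conservation}.

Assume now that $\|B_\sigma\|\leq\beta<1$. Put $y_0=\sigma_2-t(\sigma)$ and $D_y=D(\sigma_1,y,\sigma_3)$. Let $Y$ be the set of $y\in(y_0,\sigma_2]$ for which a solution exists on $D_y$. By (\ref{e compression}), the reflection operator belonging to $D_y$ is $B_\sigma P_y$. For $y\in Y$, formula (\ref{e flux}) on $D_y$ gives
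\[
  \|u_3^+\|^2=-\log\det(1-P_yB_\sigma^*B_\sigma P_y)\leq\frac{\|B_\sigma\|_2^2}{1-\beta^2}.
\]
By Lemmas \ref{l B} and \ref{l apriori},
\begin{equation}\label{e uniform}
  \|u\|_{D_y}\leq C(\|u^0\|,\beta)\qquad\text{for all }y\in Y .
\end{equation}

For $y\in Y$, extend the solution to $s_2>y$ by taking $u_1=u_3=0$ and keeping $u_2$ constant along lines parallel to $e_2$, with value zero on lines that miss $D_y$. This is a solution on $D(\sigma)$ with data $\one_{\{s_2<y\}}u^0$. These data depend continuously on $y$ in $L^2$, and they vanish for $y=y_0$. Proposition \ref{p local}(ii) shows that $Y$ is a nonempty, relatively open interval with left end $y_0$.

Let $y_*=\sup Y$. By uniqueness the solutions fit together on $D_{y_*}\cap\{s_2<y_*\}$, with finite norm by (\ref{e uniform}). By (\ref{e CS}), $u_2$ has a limit at $s_2=y_*$ on almost every line. Thus $y_*\in Y$, and therefore $y_*=\sigma_2$. \qed

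\section{The problem on the line}\label{s line}
\begin{lem}\label{l weyl}
Let $u^0\in L^\infty(\R)$. There is $\kappa>0$ such that for $\Real z>\kappa$ the solutions of (\ref{e spectral}) that are $\mathcal O(e^{|x|})$ are the multiples of one solution with $\Phi_2(0,z)=1$. This solution is analytic in $z$, and $e^{-|x|}\Phi(x,z)$ is bounded.
\end{lem}
\begin{proof}
For $\Real z>\max(d_1,d_3)$, solutions of this growth are characterized by
\begin{gather*}
  \Phi_1(x)=\int_{-\infty}^xe^{-z(x-y)/d_1}(Q\Phi)_1\,dy,\qquad
  \Phi_3(x)=-\int_x^\infty e^{-z(y-x)/d_3}(Q\Phi)_3\,dy,\\
  \Phi_2(x)=\Phi_2(0)+\int_0^x(Q\Phi)_2\,dy .
\end{gather*}
In the norm $\sup e^{-|x|}|\Phi|$, the first two integral operators have norm $\mathcal O(1/\Real z)$. The third is bounded and involves only $\Phi_1$ and $\Phi_3$. So the square of the full operator has norm $\mathcal O(1/\Real z)$, and the Neumann series converges uniformly for large $\Real z$.
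\end{proof}

Pull the data back to $\Pi$ by (\ref{e coordinates}), and use $x$ and $r=-s_2$ as coordinates there. Then
\[
  \partial_2-\partial_3=-d_1\partial_x-\partial_r,\qquad \partial_3-\partial_1=d_2\partial_x,\qquad \partial_1-\partial_2=-d_3\partial_x+\partial_r .
\]
For $\varphi_j=\sqrt{d_j}\,\psi_j$, system (\ref{e linear}) becomes $\partial_x\varphi=\Lambda\partial_r\varphi+Q\varphi$. Given $h\in C_c^\infty(0,\infty)$ with Laplace transform $\hat h$, this equation is solved by
\begin{equation}\label{e phi}
  \varphi(x,r)=\frac1{2\pi i}\int_{\Real z=\kappa+1}e^{zr}\Phi(x,z)\hat h(z)\,dz .
\end{equation}
The solution is locally Lipschitz and satisfies $\varphi_2(0,\cdot)=h$. Moving the contour to the right shows that it vanishes for $r\leq0$. Put $Mh=(\varphi_1,\varphi_3)(0,\cdot)$, so that $M$ is the causal convolution operator with symbol $m$. Let $M_T$ be its compression to the interval $(0,T)$.

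Let $\mathcal K_T$ be the triangle in the $(t,x)$-plane with apex $(T,c_2T)$ and base $\{0\}\times[-d_1T,d_3T]$. It is the domain of dependence of its apex, and these triangles exhaust $[0,\infty)\times\R$.

\begin{prop}\label{p section}
The operator $M_T:L^2(0,T)\to L^2((0,T);\C^2)$ is compact. Problem (\ref{e 3w}) has a bounded solution on $\mathcal K_T$ if and only if $\|M_T\|<1$.
\end{prop}
\begin{proof}
Take $\sigma=(Td_1/d_2,\,0,\,Td_3/d_2)$. The map (\ref{e coordinates}) sends $D(\sigma)$ onto $\mathcal K_T$, and a bounded solution on $\mathcal K_T$ pulls back to a solution on $D(\sigma)$. Conversely, suppose that there is a solution on $D(\sigma)$. It is bounded by Proposition \ref{p local}(iv). By uniqueness it agrees with the pull-back of the local $L^\infty$ solution of (\ref{e 3w}) for as long as the latter exists. That solution therefore stays bounded and extends to $\mathcal K_T$. By Theorem \ref{t local}, it remains to compare $B_\sigma$ with $M_T$.

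On $\Pi$ we have $x=d_2s_3-d_3r=d_1r-d_2s_1$. Hence
\[
  \Delta(\sigma)=\{0\leq r\leq T,\ -d_1(T-r)\leq x\leq d_3(T-r)\},
\]
and the right side of this triangle is $s_3=\sigma_3$. On $\Delta(\sigma)$, formula (\ref{e phi}) gives the solution of Scattering problem \ref{scp} for the potential $\one_{\Delta(\sigma)}u^0$ with $\sqrt{d_2}\,\psi_2=h$ on the segment $x=0$. By Lemma \ref{l volterra} and (\ref{e K}), $M_T$ is Hilbert--Schmidt, as in the proof of Lemma \ref{l B}.

Let $f$ be the trace of $\psi_2$ on the right side. By Lemma \ref{l volterra}, $h\mapsto f$ extends to an isomorphism of $L^2(0,T)$ onto $L^2(-T,0)$, and $B_\sigma$ vanishes on the orthogonal complement of $L^2(-T,0)$. Apply (\ref{e green}) to $\Delta(\sigma)\cap\{x\geq0\}$. On the segment $x=0$ we have $|ds_j|=(d_j/d_2)\,dr$, so
\begin{equation}\label{e BM}
  d_2\big(\|f\|^2-\|B_\sigma f\|^2\big)=\|h\|^2-\|M_Th\|^2 .
\end{equation}
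Thus $\|B_\sigma\|<1$ if and only if $\|M_T\|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t line}]
We first show that if $\|M_T\|\leq1$ for all $T$, then $\|M_T\|<1$ for all $T$. Otherwise compactness gives $T$ and a nonzero $h\in L^2(0,T)$ with $\|M_Th\|=\|h\|$. Since $M$ commutes with translations, the contraction $M_{T+1}$ preserves the norm of $h(\cdot-\theta)$ for $0\leq\theta\leq1$. These translates are linearly independent and lie in the kernel of $1-M_{T+1}^*M_{T+1}$. This contradicts compactness.

By Proposition \ref{p section}, the solution is therefore global if and only if $M$ extends to a contraction from $L^2(0,\infty)$ to $L^2((0,\infty);\C^2)$. By the theorem of Four\`es and Segal \cite{FS}, the contractions between these spaces that commute with right translations are exactly the operators that multiply the Laplace transform by an analytic function on $\Real z>0$ with values in the closed unit ball. Since $M$ has symbol $m$ for $\Real z>\kappa$, the theorem follows.
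\end{proof}

\section{The problem in the plane}\label{s plane}
\begin{proof}[Proof of Theorem \ref{t plane}]
Now (\ref{e coordinates}) is a linear isomorphism. We have $B_{t(\sigma),x(\sigma)}=B_\sigma$, and $N_j(T)=\|u_j^+\|^2$ for the slab $\{0\leq t\leq T\}$. The lifespan $T^*$ is the supremum of the $T$ for which a solution exists on this slab. Continuity in $L^2$ follows by dominated convergence.

Let $T_1$ be the right side of (\ref{e lifespan}). Theorem \ref{t local} gives $T^*\leq T_1$. Conversely, let $T<T'<T_1$. Choose a lattice of points $\sigma$ in the plane $t=T'$, so fine that the simplices $D(\sigma)$ cover the slab $\{0\leq t\leq T\}$. By Theorem \ref{t local} there is a solution on each simplex, and by uniqueness these solutions fit together. The triangles $\Delta(\sigma)$ have bounded overlap. Hence all but finitely many of them carry small data, and Proposition \ref{p local}(ii) gives $\sum_\sigma\|u\|_{D(\sigma)}^2<\infty$. Each segment parallel to $e_j$ across the slab lies in any simplex that contains its upper end. So $u$ has finite norm on the slab, and $T^*\geq T$. This proves (\ref{e lifespan}).

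Let $\sigma=(R,R,R)$ with $R\to\infty$. The simplices exhaust $\{t\geq0\}$, and $\|B_\sigma-B\|_2\to0$ by Lemma \ref{l B}. Together with (\ref{e lifespan}), this proves (iii).

If $\|B\|<1$, Theorem \ref{t local} bounds $\|u\|_{D(\sigma)}$ uniformly for large $R$. Thus the solution exists on the half-space $t\geq0$, and its majorants $u_j^*$ there are in $L^2$. By (\ref{e CS}), $u_j$ converges as $s_j\to\infty$ on almost every line. Dominated convergence gives convergence in $L^2$, both along the planes $t=T$ and along the faces $s_j=R$. Passing to the limit in (\ref{e flux}) completes the proof of (i).

For (ii), suppose that one mass stays bounded along a sequence $T\to T^*$. By Lemma \ref{l apriori} the norms of $u$ on the slabs are bounded, and Proposition \ref{p local}(iii) gives $T^*=\infty$. Then $\|u_3^+\|$ in (\ref{e flux}) is bounded independently of $\sigma$. Hence $\sup_\sigma\|B_\sigma\|<1$, and so $\|B\|<1$.
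\end{proof}

\section{Sharp thresholds}\label{s threshold}
We prove Theorem \ref{t threshold}. Both parts use the same reduction to separated packets. Let $u^0$ have compact support. Transport each $|u_j^0|$ freely backwards to a time $t_0<0$, and let $v$ be the solution of (\ref{e 3w}) with these data at $t_0$. Suppose that $v$ is global. By Proposition \ref{p local}(v), $v$ is nonnegative, so $v_j$ is nondecreasing along its characteristics and $v_j(0,\cdot)\geq|u_j^0|$. The same proposition now shows that $u$ is global and $|u_j|\leq v_j$.

\subsection{The mass threshold}
First assume that $u_j^0$ is supported in the rhombus $R_j=\{s\in\Pi:0\leq s_k,s_l\leq L\}$ for each $j$. The three rhombi meet only at the origin. Let $\psi\in\mathcal S(u^0)$ with $\psi_2^{(3)}=f$. Coming from $s_3=+\infty$, the component $\psi_2$ is scattered by $R_1$ and then by $R_3$. Coming from $s_2=+\infty$, the component $\psi_3$ is scattered by $R_1$ and then by $R_2$, and $\psi_1$ by $R_3$ and then by $R_2$.

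We apply Remark \ref{r angles} three times. The components $\psi_2$ and $\psi_3$ leave $R_1$ with values $f'$ and $g$, where $\|f'\|\leq\|f\|\sec\alpha_1$ and $\|g\|\leq\|f\|\tan\alpha_1$. The component $\psi_1$ leaves $R_3$ with the value $h=B(0,0,u_3^0)f'$, so $\|h\|\leq\|f'\|\sin\alpha_3$. By linearity it leaves $R_2$ with norm at most $\|h\|\sec\alpha_2+\|g\|\tan\alpha_2$. Hence
\begin{equation}\label{e beta}
  \|B\|\leq\beta:=\frac{\sin\alpha_3+\sin\alpha_1\sin\alpha_2}{\cos\alpha_1\cos\alpha_2}.
\end{equation}
The inequality $\beta<1$ is equivalent to $\sin\alpha_3<\cos(\alpha_1+\alpha_2)$, and thus to (\ref{e mass}).

Now let $u^0\in L^2$ be any datum satisfying (\ref{e mass}). Fix $\sigma$, choose $R$ with $\Delta(\sigma)\subset[-R,R]^3$, and apply the reduction to $\one_{\Delta(\sigma)}u^0$ with $t_0=-3R$. After a translation by $(R,R,R)$, the data of $v$ are supported in the rhombi with $L=2R$. Their masses do not exceed those of $u^0$. By (\ref{e beta}) and the proof of Theorem \ref{t plane}(i), $v$ is global, with a norm on the half-space that is bounded independently of $\sigma$. So $u$ exists on $D(\sigma)$ and $\|u_3^+\|$ is bounded independently of $\sigma$. By (\ref{e flux}), $\sup_\sigma\|B_\sigma\|<1$, and hence $\|B\|<1$.

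For the converse we use the lump solutions \cite{Craik,Cornille,KaupLump}. Let $F$ be the symmetric matrix with zero diagonal and $F_{jk}=\sin\alpha_l$. Let $\eta\in C^\infty(\R)$ be positive on $(0,1)$ and zero elsewhere, with $\|\eta\|=1$. Put
\[
  X=\diag(X_1,X_2,X_3),\quad X_j=\int_{-\infty}^{s_j}\eta^2,\quad H=F(1-XF)^{-1},\quad u_l=\eta(s_j)\eta(s_k)H_{jk}.
\]
The matrix $H$ is real and symmetric, and $\partial_lH_{jk}=\eta(s_l)^2H_{jl}H_{lk}$. So $u$ solves (\ref{e char}) wherever $1-XF$ is invertible. At points of $\Pi$ where $s_j,s_k>0$ we have $X_l=0$ and $H_{jk}=F_{jk}/(1-F_{jk}^2X_jX_k)$. The data are therefore in $C_c^\infty$, with
\[
  \|u_l^0\|^2=\int_0^1\!\!\int_0^1\frac{F_{jk}^2\,da\,db}{(1-F_{jk}^2ab)^2}=-\log\cos^2\alpha_l ,
\]
which is the prescribed mass.

If (\ref{e mass}) fails, then
\[
  \det(1-F)=\big(\cos(\alpha_1+\alpha_2)-\sin\alpha_3\big)\big(\cos(\alpha_1-\alpha_2)+\sin\alpha_3\big)\leq0 .
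\]
So the largest eigenvalue $\lambda$ of $F$ is at least $1$. It equals $\|F\|$ because the entries of $F$ are nonnegative. Choose $\theta_*\in(0,1]$ with $\int_0^{\theta_*}\eta^2=1/\lambda$. Then $u$ is a smooth solution on $D(\theta,\theta,\theta)$ for $\theta<\theta_*$. Since $F$ has zero diagonal, the spectral projection for $\lambda$ has a nonzero off-diagonal entry. Hence some $(F(1-aF)^{-1})_{jk}$ has a pole at $a=1/\lambda$, and
\[
  \int_0^{\theta_*}u_l(\theta,\theta,\theta)\,d\theta=\int_0^{1/\lambda}\big(F(1-aF)^{-1}\big)_{jk}\,da=\infty .
\]
Thus $u$ is unbounded on $D(\theta_*,\theta_*,\theta_*)$. By Proposition \ref{p local}(i) and (iv), $T^*\leq3\theta_*$. This proves part (i). \qed

\begin{remark}\label{r border}
If $\alpha_1+\alpha_2+\alpha_3=\pi/2$, then $\lambda=1$. The data above are limits of data satisfying (\ref{e mass}) and they blow up, so $\|B\|=1$ and $T^*<\infty$. By Lemma \ref{l apriori}, $\|u_3^+\|$ for $D(\theta,\theta,\theta)$ is unbounded as $\theta\to1$. This number depends only on $\int_0^\theta\eta^2$. If we take instead $\eta>0$ on $(0,\infty)$, with $\|\eta\|=1$, the solution exists on every simplex and $\|u_3^+\|$ is again unbounded. In that case $\|B\|=1$ and $T^*=\infty$.
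\end{remark}

\subsection{The area threshold}
If $A_1=A_3=0$, the solution is a free wave. We therefore assume first that $A_2<\pi/2$. Let $p_3$, $p_2$, $p_1$ be compactly supported in $(-\infty,0)$, $(0,L)$, $(L,\infty)$, respectively. For $\Real z\geq0$ we construct a bounded solution of (\ref{e spectral}) with $\Phi_2=1$ on $[0,L]$ by setting
\[
  \Phi_1=\rho\,\Phi_2\ \ (x\leq0),\qquad \Phi_3=\mu\Phi_1+\nu\ \ (0\leq x\leq L),\qquad \Phi_3=\tilde\rho\,\Phi_2\ \ (x\geq L).
\]
The coefficients are determined by
\begin{align*}
  \rho'&=-zd_1^{-1}\rho-p_3+\overline p_3\rho^2,&\rho(-\infty)&=0,\\
  \tilde\rho'&=zd_3^{-1}\tilde\rho+\overline p_1-p_1\tilde\rho^2,&\tilde\rho(+\infty)&=0,\\
  \mu'&=z(d_1^{-1}+d_3^{-1})\mu-p_2-\overline p_2\mu^2,&\mu(L)&=0,\\
  \nu'&=(zd_3^{-1}-\overline p_2\mu)\nu,&\nu(L)&=\tilde\rho(L).
\end{align*}
The first equation is solved towards the right and the others towards the left, so the terms containing $z$ never increase the modulus. Put $\gamma_j=\arctan(\sinh A_j)$, so that $\tanh A_j=\sin\gamma_j$. From $|\rho|'\leq|p_3|(1-|\rho|^2)$ we get $|\rho(0)|\leq\sin\gamma_3$, and likewise $|\tilde\rho(L)|\leq\sin\gamma_1$. With $a(x)=\int_x^L|p_2|$, the inequality $-|\mu|'\leq|p_2|(1+|\mu|^2)$ gives $|\mu|\leq\tan a$, and then $|\nu|\leq|\nu(L)|\sec a$. (The restriction $A_2<\pi/2$ is the Klaus--Shaw condition for the absence of eigenvalues \cite{KlausShaw}.)

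It follows that $m=(\rho(0),\,\mu(0)\rho(0)+\nu(0))$ is analytic for $\Real z>0$, is continuous for $\Real z\geq0$, and satisfies
\begin{equation}\label{e m bound}
  |m(z)|^2\leq\sin^2\gamma_3+(\sin\gamma_3\tan A_2+\sin\gamma_1\sec A_2)^2 .
\end{equation}
The right side is at most $1$ if and only if $\sin\gamma_1\leq\cos(\gamma_3+A_2)$, which is (\ref{e area}). By Theorem \ref{t line}, separated data of this kind that satisfy (\ref{e area}) are global. The reduction at the beginning of the section extends this to all compactly supported data. The general case follows because the solution on $\mathcal K_T$ depends only on the data on the base of $\mathcal K_T$.

For nonnegative separated data and $z=0$ we have $\rho(0)=-\sin\gamma_3$, $\mu(0)=\tan A_2$ and $\nu(0)=-\sin\gamma_1\sec A_2$. So (\ref{e m bound}) is an equality at $z=0$. If (\ref{e area}) fails, then $|m|>1$ near $0$ and the solution is not global. Finally, let $A_2\geq\pi/2$ and $A_1+A_3>0$. Multiply $u_2^0$ by a constant smaller than one, so that its area drops below $\pi/2$ while (\ref{e area}) still fails. The smaller data are not global, and by comparison neither are the original ones. This proves part (ii). \qed

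\section{Periodic data}\label{s periodic}
We add to the data a small resonant triad of high frequency. The use of such triads to produce growth is familiar from nonlinear geometric optics \cite{JMR,Rauch}.

\begin{proof}[Proof of Theorem \ref{t periodic}]
Pull the data back to $\Pi$. Let $\mathcal U$ be the set of data with $\|B_\sigma\|>1$ for some $\sigma$. It is open by Lemma \ref{l B}, and its elements blow up by Theorem \ref{t local}. We show that it is dense.

Fix $u^0$ and $\varepsilon>0$. The constant datum $w=(\varepsilon,\varepsilon,\varepsilon)$ on $\Pi$ is also the pull-back of a datum on the line, with solution $\varepsilon/(1-\varepsilon t)$. By the proof of Theorem \ref{t line}, it has $\|M_T\|>1$ for some $T$. By (\ref{e BM}) there are $\sigma$ and $f$ with $\|B(\one_{\Delta(\sigma)}w)f\|>\|f\|$. From now on all potentials are cut off to $\Delta(\sigma)$.

Choose nonzero reals $\kappa_1,\kappa_2,\kappa_3$ such that the functions $\theta_l=\kappa_js_j-\kappa_ks_k$ have the form $\xi_l\cdot x(s)$ on $\Pi$. If the velocities are not collinear, any choice will do. If they are collinear, the kernel of $x|_\Pi$ is spanned by a vector $\delta$. Its entries are nonzero because the velocities are distinct, and we take $\kappa_j=1/\delta_j$. For real $\lambda$, the substitution
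\[
  u_l\to e^{i\lambda\theta_l}u_l,\qquad \psi_j\to e^{i\lambda\kappa_js_j}\psi_j
\]
preserves (\ref{e linear}) and the norm of the reflection operator.

By Dirichlet's approximation theorem there are $\lambda_\nu\to\infty$ and vectors $\omega_{l,\nu}$ such that $e^{i\omega_{l,\nu}\cdot x}$ is $\Gamma$-periodic and $\omega_{l,\nu}+\lambda_\nu\xi_l\to0$ for $l=1,2,3$. Put
\[
  u_l^\nu=u_l^0+\varepsilon e^{i\omega_{l,\nu}\cdot x},\qquad
  w_l^\nu=e^{i\lambda_\nu\theta_l}u_l^\nu=\varepsilon+e^{i\lambda_\nu\theta_l}u_l^0+o(1),
\]
where the error is uniform on $\Delta(\sigma)$. Let $\psi\in\mathcal S(w)$ and $\psi^\nu\in\mathcal S(w^\nu)$ be the solutions of Definition \ref{d B} for the given $f$.

Both $\theta_k$ and $\theta_l$ are nonconstant on each line $\ell_j(y)$. By the Riemann--Lebesgue lemma, which holds uniformly in the endpoints of integration, $((K_{w^\nu}-K_w)\psi)_j$ tends to zero uniformly on almost every such line. By (\ref{e K}) and dominated convergence, $(K_{w^\nu}-K_w)\psi\to0$ in $E$. Now (\ref{e resolvent}) gives
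\[
  \psi^\nu-\psi=(1-K_{w^\nu})^{-1}(K_{w^\nu}-K_w)\psi\to0 .
\]
Hence $\|B(w^\nu)\|>1$ for large $\nu$. Thus $u^\nu\in\mathcal U$, and $|u_l^\nu-u_l^0|=\varepsilon$.
\end{proof}

\appendix
\section{Local existence theory}\label{a local}
\begin{prop}\label{p local}
Let $\Omega$ be a region and put $\Omega_T=\Omega\cap\{t\leq T\}$.
\begin{itemize}
\item[(i)] There is at most one solution on $\Omega$ with given data.
\item[(ii)] The data that have a solution on $\Omega$ form an open subset of $L^2$, and the solution depends continuously on them in $\|\cdot\|_\Omega$. There are absolute constants $\varepsilon_0$ and $C$ such that all data with $\|u^0\|\leq\varepsilon_0$ have a solution, with $\|u\|_\Omega\leq C\|u^0\|$.
\item[(iii)] Every $L^2$ datum has a solution on $\Omega_\delta$ for some $\delta>0$. If the solution exists on $\Omega_{T'}$ for all $T'<T$ with bounded norms, then it exists on $\Omega_{T+\delta}$ for some $\delta>0$.
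\item[(iv)] If $\Omega$ is bounded, a solution with bounded data is bounded, and a solution with $C^1$ data is $C^1$.
\item[(v)] A solution $v$ with nonnegative data is nonnegative. If in addition $|u_j^0|\leq v_j^0$, then the solution $u$ exists on $\Omega$ and $|u_j|\leq v_j$.
\end{itemize}
\end{prop}
\begin{proof}
We work on layers $\Omega'=\Omega\cap\{a\leq t\leq a+\delta\}$. Let $J(v,w)_j$ be the integral of $\overline{v_kw_l}$ in the direction $e_j$, starting at $t=a$. For $V\in L^2(\R^2)$ put
\[
  \epsilon_\delta(V)=\sup_{b}\|V\|_{L^2(b\leq y_1+y_2\leq b+\delta)} .
\]
Approximation by bounded functions of compact support shows that $\epsilon_\delta(V)\to0$ as $\delta\to0$. Write $\epsilon_\delta(v)=\max_j\epsilon_\delta(v_j^*)$. Apply Cauchy--Schwarz as in (\ref{e CS}), keeping the restriction $a\leq t\leq a+\delta$ in the factor that contains $v$. Then integrate the square, first in the variable on which the other factor does not depend. This gives
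\begin{equation}\label{e bilinear}
  \|J(v,w)\|_{\Omega'},\ \|J(w,v)\|_{\Omega'}\leq\epsilon_\delta(v)\|w\|_{\Omega'}\leq\|v\|_{\Omega'}\|w\|_{\Omega'} .
\end{equation}
If $\|v\|_\Omega<\infty$, then $\epsilon_\delta(v)$ is small for small $\delta$, uniformly in $a$.

(i) If two solutions agree at $t=a$, then $u-\tilde u=J(u,u-\tilde u)+J(u-\tilde u,\tilde u)$. By (\ref{e bilinear}) they agree on a layer of fixed width, and we iterate.

(ii) Let $u$ be a solution. A perturbation $w$ must satisfy
\[
  w=w_{\rm free}+J(u,w)+J(w,u)+J(w,w),
\]
where $w_{\rm free}$ is the free transport of its values at $t=a$. If $\epsilon_\delta(u)\leq1/8$ and $w_{\rm free}$ is small, the right side is a contraction on the ball of radius $2\|w_{\rm free}\|_{\Omega'}$. Finitely many layers cover $\Omega$. For $u=0$ a single layer suffices, which gives the statement on small data.

(iii) Write $u=f+w$, where $f$ is the free transport of the data. By (\ref{e bilinear}), $w\mapsto J(f+w,f+w)$ is a contraction on a small ball when $\delta$ is small. For the second claim, monotone convergence gives $u_j^*\in L^2$ on $\Omega\cap\{t<T\}$. By (\ref{e CS}) the solution extends to $t=T$ with values in $L^2$, and we restart there.

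(iv) Let $L$ be the diameter of $\Omega$, let $\epsilon_\delta(u)\leq1/2$, and suppose that $|u_j|\leq K$ at $t=a$ for all $j$. Take the majorants over the layer and fix $s_l$. Then
\[
  u_j^*(s_k,s_l)\leq K+\int_{a\leq t(s)\leq a+\delta}u_l^*(s_j,s_k)\,u_k^*(s_l,s_j)\,ds_j ,
\]
and the same holds with $j$ and $k$ exchanged. The kernel has Hilbert--Schmidt norm at most $1/2$. Therefore
\[
  \|u_j^*\|_{L^2(ds_k)}+\|u_k^*\|_{L^2(ds_j)}\leq4K\sqrt L
\]
for almost every $s_l$. By (\ref{e CS}), $|u_j|\leq K+16K^2L$ on the layer, and iteration proves boundedness. For $C^1$ data, Picard iteration gives a local $C^1$ solution, which equals $u$ by (i). Its derivatives satisfy a linear system with bounded coefficients, so Gronwall's inequality continues it to $\Omega$.

(v) The iteration in (iii) preserves nonnegativity, and so does the passage to the limit $t\to T$. Hence $v\geq0$. Where $u$ exists, the functions $w_j=(|u_j|-v_j)_+$ satisfy $w\leq J(w,|u|)+J(v,w)$ on any layer at whose base they vanish. Here $|u|$ is taken componentwise. By (\ref{e bilinear}), $w=0$. So the norm of $u$ is at most $\|v\|_\Omega$, and (iii) continues $u$ to $\Omega$.
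\end{proof}

\end{document}
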